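\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Linear mixing of the East-like process]{Linear mixing of the
East-like process in $\bbZ^d$\\ by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The East-like process is a spin system on $\bbZ^d$ in which a site can be
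refreshed only if one of its $d$ lower neighbours is empty. Chleboun,
Faggionato and Martinelli proved that, at every density and for every
ergodic boundary condition, its mixing time in a box of side $L$ is of order
$L$. We give a short proof that uses no earlier result on the model, not even
the positivity of the spectral gap. We couple the process with a stationary
copy and show that the probabilities of disagreement, conditioned on the
present state of that copy, satisfy a closed system of differential
inequalities in $L^2$. The same inequalities give local exponential
ergodicity in a box that grows linearly with time.
\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained model (KCM) each site of a graph carries a spin
$0$ or $1$. At rate one it tries to replace this spin by a coin toss, equal to
$1$ with probability $p$ and to $0$ with probability $q=1-p$. The attempt
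succeeds only if there are suitably placed zeros (\emph{vacancies}) nearby.
These models were devised to describe glassy relaxation; see \cite{HT} for an
overview. Their equilibrium measure $\pi$ is a product measure, but they are
not monotone and they have almost blocked configurations, which makes them
hard to study far from equilibrium.

The basic example is the \emph{East process} on $\bbZ$ \cite{JE}, where $x$
needs a vacancy at $x-1$. It has a positive spectral gap \cite{AD,CMRT} and it
exhibits cutoff on an interval \cite{GLM}. In the \emph{East-like process} on
$\bbZ^d$ the site $x$ needs a vacancy at one of $x-e_1,\dots,x-e_d$. For a box
of side $L$, the usual spectral bound on the mixing time $\tmix$ is $O(L^d)$,
and an argument for general oriented constraints gives $O(L\log L)$ \cite{CM}.
Chleboun, Faggionato and Martinelli \cite[Theorem 5.1]{CFM} showed that the
true order is $L$. Cutoff has since been proved for minimal boundary
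conditions when $q$ is small or large \cite{CoM,CaM}.

The proof in \cite{CFM} follows a distinguished zero to obtain a local
ergodic theorem, controls persistence times by the Feynman--Kac formula and
induction on the dimension, and then equilibrates the box after a burn-in
period. The simplest proof known to us, and the work closest to ours, is the
recent one of Chleboun \cite{C}. It is written for empty boundary conditions
and applies to every oriented KCM with a positive spectral gap. He couples the
process with a stationary copy and deduces from the gap that the process
killed at the first legal ring at a site contracts in $L^2(\pi)$. He then cuts
time into blocks, bounds the probability of a string of blocks without legal
rings, builds a growing set of permanently coupled sites, traces each failure
to couple back along a space-time witness path, and sums over these paths.
Lin and Smith \cite{LS} build on this scheme to prove cutoff for the
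North-East model.

In this paper we reprove the theorem of \cite{CFM} (cf.\ Theorem
\ref{th:mix}) by differentiating one function of time. Let $\eta_t$ be the
process, let $\xi_t$ be the stationary copy, and set
\[
u_x(t,\omega)=\bbP\bigl(\eta_t(x)\neq\xi_t(x)\mid \xi_t=\omega\bigr).
\]
The means $\pi(u_x)$ obey no useful closed inequality, because a disagreement
may sit on configurations in which $x$ is blocked. The norms in $L^2(\pi)$ do:
\begin{equation}\label{eq:intro}
\frac12\frac{d}{dt}\|u_x\|^2\le-\lambda\|u_x\|^2
+\|u_x\|\sum_{i=1}^d\|u_{x-e_i}\|,\qquad \lambda=\lambda(q)>0 .
\end{equation}
These norms are at most $1$ initially, whatever the size of the box. Summing
\eqref{eq:intro} with geometric weights gives the upper bound on $\tmix$.

We share with \cite{C} the use of a stationary copy and of the quadratic form
of the killed process. Weighted sums of disagreement probabilities are
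familiar from Dobrushin's condition and path coupling \cite{BD}. The new step
is Lemma \ref{lem:energy}, a one-step computation with the generator. It
replaces the time blocks, the failure strings, the coupled sets, the witness
paths and their enumeration, that is, statements 3.3--3.6 of \cite{C}. In
addition, Lemma \ref{lem:coercive} produces the constant $\lambda$ directly,
so that the spectral gap, an input to both earlier proofs, is not needed.

The two lemmas are proved in Section \ref{sec:L2} and the theorem in Section
\ref{sec:mix}. Section \ref{sec:local} is a by-product and plays no role in
that proof. There we combine the same estimate with an argument of
Mar\^ech\'e \cite{M} to recover, in a stronger form, the local ergodic theorem
of \cite{CFM} (cf.\ Theorem \ref{th:local}).

\section{The Model}

\subsection{Notation}
We fix $d\ge1$ and $q\in(0,1)$, and all constants depend on these two
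parameters only. Let $e_1,\dots,e_d$ be the canonical basis of $\bbZ^d$. We
say that $y$ is \emph{below} $x$, and write $y\le x$, if $y_i\le x_i$ for all
$i$. The East boundary $\partial_E\Lambda$ of $\Lambda\subset\bbZ^d$ consists
of the sites $y\notin\Lambda$ such that $y+e_i\in\Lambda$ for some $i$.

For $\omega\in\Omega_\Lambda=\{0,1\}^\Lambda$, let $\omega^y$ be $\omega$ with
the spin at $y$ flipped. We write $\pi$ for the product Bernoulli($p$) measure
and $\pi_y$ for the operator that averages over the spin at $y$. The scalar
product and the norm of $L^2(\pi)$ are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$.

\subsection{Finite volume process and boundary conditions}
Let $\Lambda=\prod_{i=1}^d[1,L_i]\subset\bbZ^d$ and let
$\sigma\in\Omega_{\partial_E\Lambda}$ be a boundary condition. The
\emph{constraint} $c_y(\omega)$ at $y\in\Lambda$ equals $1$ if one of the sites
$y-e_i$ is empty, in $\omega$ or in $\sigma$, and equals $0$ otherwise. The
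East-like process in $\Lambda$ has generator
\[
\cL=\sum_{y\in\Lambda}(Q_y-1),\qquad Q_yf=c_y\,\pi_yf+(1-c_y)f .
\]
Since $c_y$ does not involve the spin at $y$, the operator $Q_y$ is an
orthogonal projection in $L^2(\pi)$. In particular $\pi$ is reversible for
every $\sigma$, and
\begin{equation}\label{eq:form}
\ip{f}{(1-Q_y)f}
=pq\sum_\omega\pi(\omega)c_y(\omega)\bigl(f(\omega^y)-f(\omega)\bigr)^2 .
\end{equation}

The constraint at the corner $(1,\dots,1)$ depends on $\sigma$ alone. If it
fails, the corner never flips. If it holds, the sites can be emptied in order
of increasing $\ell^1$-norm, so the chain is irreducible. In the latter case
$\sigma$ is called \emph{ergodic}.

\subsection{Graphical construction}
Give each site a rate one Poisson clock and each ring a Bernoulli($p$) coin,
all independent. A ring at $y$ is \emph{legal} if the constraint at $y$ holds
at that moment, in which case the spin at $y$ takes the value of the coin.
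This constructs the process in $\Lambda$ for all initial configurations at
once. The same rule defines the process on $\bbZ^d$ \cite{H}, which we use
only in Section \ref{sec:local}. Given the initial configuration, the
trajectory of a site is determined by the clocks and coins of the sites below
it.

\section{Two estimates in $L^2$}\label{sec:L2}

In this section we prove \eqref{eq:intro}. For $x\in\Lambda$ consider the
non-negative quadratic form
\[
\cE_x(f)=\ip{f}{c_xf}+\sum_{y\in\Lambda\setminus\{x\}}\ip{f}{(1-Q_y)f}.
\]
It is the form of the killed process in \cite{C}, although we shall not need
that interpretation.

\subsection{Evolution of the disagreements}
Let $\eta_0\in\Omega_\Lambda$ be arbitrary, and let $\xi_0$ have law $\pi$ and
be independent of the clocks and coins. Run $\eta_t$ and $\xi_t$ with the same
clocks, coins and boundary condition. The pair is a finite Markov chain, and
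$\xi_t$ has law $\pi$ for all $t$. Let $D_x=D_x(\eta,\xi)$ be the indicator of
$\eta(x)\ne\xi(x)$, and let $u_x=u_x(t,\cdot)$ be the function on
$\Omega_\Lambda$ given by
\[
u_x(t,\omega)=\bbE\bigl[D_x(\eta_t,\xi_t)\mid\xi_t=\omega\bigr]\in[0,1].
\]
For $x\notin\Lambda$ we put $D_x=u_x=0$. The function $u_x$ is smooth in $t$,
and for every $g$
\begin{equation}\label{eq:dual}
\bbE\bigl[D_x(\eta_t,\xi_t)\,g(\xi_t)\bigr]=\ip{u_x}{g}.
\end{equation}

\begin{lemma}\label{lem:energy}
For every boundary condition and every $x\in\Lambda$,
\[
\frac12\frac{d}{dt}\|u_x\|^2\le-\cE_x(u_x)+\|u_x\|\sum_{i=1}^d\|u_{x-e_i}\|.
\]
\end{lemma}

\begin{proof}
Fix $g\ge0$. We compute the mean change of $D_x\,g(\xi)$ caused by one ring.
A ring at $y\ne x$ does not affect $D_x$, so the mean change is
$-D_x\,(1-Q_y)g(\xi)$.

After a ring at $x$, the new value of $D_x$ is at most
\[
\bigl(1-c_x(\xi)\bigr)D_x+\sum_iD_{x-e_i}.
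\]
Indeed, if the two copies agree at every $x-e_i$, then either both take the
value of the coin or neither moves. The ring leaves $\xi$ unchanged when
$c_x(\xi)=0$, and in all cases the new value of $g(\xi)$ has mean $Q_xg(\xi)$.
So the mean change is at most
$-D_x\,c_x(\xi)g(\xi)+\sum_iD_{x-e_i}\,Q_xg(\xi)$.

Every clock rings at rate one. Summing over the sites and using
\eqref{eq:dual}, we get
\[
\ip{\partial_tu_x}{g}\le
-\Bigl\langle u_x,\;c_xg+\sum_{y\ne x}(1-Q_y)g\Bigr\rangle
+\sum_i\ip{u_{x-e_i}}{Q_xg}.
\]
This holds at each time $t$ for every $g\ge0$. Take $g=u_x(t,\cdot)$ and use
$\|Q_xg\|\le\|g\|$.
\end{proof}

\subsection{Coercivity}
The next lemma rests on the following observation. A vacancy can create a new
one at any of the next $\ell$ sites of a path, and for $\ell$ large these
$\ell$ outcomes together have more mass than the original configuration.
Comparing the East dynamics with such long jumps is an idea of Aldous and
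Diaconis \cite{AD}.

\begin{lemma}\label{lem:coercive}
Let $\ell=\lceil4/q\rceil$ and $\lambda=pq^{\ell+1}/(8\ell^2)$. If the
boundary condition is ergodic, then $\cE_x(f)\ge\lambda\|f\|^2$ for all
$x\in\Lambda$ and all $f$.
\end{lemma}

\begin{proof}
Add a state $\dagger$ and set $f(\dagger)=0$. A \emph{move} is a pair
$(\zeta,y)\in\Omega_\Lambda\times\Lambda$ with $c_y(\zeta)=1$. It takes
$\zeta$ to $\zeta^y$ if $y\ne x$, and to $\dagger$ if $y=x$. Writing
$\nabla f(\zeta,y)$ for the resulting change of $f$, we have by
\eqref{eq:form}
\begin{equation}\label{eq:moves}
pq\sum_{\text{moves }(\zeta,y)}\pi(\zeta)\,\nabla f(\zeta,y)^2\le\cE_x(f).
\end{equation}

Fix a path $y_1,\dots,y_m=x$ that starts at the corner and has steps in
$\{e_1,\dots,e_d\}$. The constraint at $y_1$ always holds, and the one at
$y_{k+1}$ holds if $y_k$ is empty. Given $\omega$, let $R=R(\omega)$ be the
largest $k<m$ with $\omega(y_k)=0$, with $R=0$ if there is none. For
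$1\le j\le\ell$, let $\omega^{[j]}$ be $\omega$ with a vacancy added at
$y_{R+j}$ if $R+j<m$, and let $\omega^{[j]}=\dagger$ otherwise. Averaging the
inequality $a^2\le2b^2+2(a-b)^2$ over $\omega$ and $j$ gives
\begin{equation}\label{eq:split}
\|f\|^2\le\frac2\ell\sum_{\omega,j}\pi(\omega)f(\omega^{[j]})^2
+\frac2\ell\sum_{\omega,j}\pi(\omega)\bigl(f(\omega)-f(\omega^{[j]})\bigr)^2 .
\end{equation}

If $\omega^{[j]}\ne\dagger$, we recover $(\omega,j)$ from $\omega^{[j]}$ by
filling its last vacancy among $y_1,\dots,y_{m-1}$, and
$\pi(\omega)=(p/q)\pi(\omega^{[j]})$. So the first term on the right of
\eqref{eq:split} is at most $\frac{2p}{q\ell}\|f\|^2\le\frac12\|f\|^2$.

For the second term, go from $\omega$ to $\omega^{[j]}$ by emptying
$y_{R+1},\dots,y_{R+j}$ and then refilling $y_{R+j-1},\dots,y_{R+1}$, in this
order. If $R+j\ge m$, the route ends at $\dagger$ with the move at $y_m$. It
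consists of at most $2\ell$ moves, all distinct. If $(\zeta,y_k)$ is one of
them, then $\zeta$ is $\omega$ with at most $\ell$ vacancies added, so
$\pi(\omega)\le q^{-\ell}\pi(\zeta)$. Moreover $k-\ell\le R<k$, and $\omega$
is obtained from $\zeta$ by filling $y_{R+1},\dots,y_{m-1}$. A given move
therefore serves at most $\ell^2$ pairs $(\omega,j)$. By the Cauchy--Schwarz
inequality and \eqref{eq:moves}, the second term is at most
\[
\frac2\ell\cdot2\ell\cdot q^{-\ell}\cdot\ell^2\cdot\frac{\cE_x(f)}{pq}
=\frac{\cE_x(f)}{2\lambda}. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:gap}
If one grants, as in \cite{CFM,C}, that the spectral gap is at least some
$\gamma>0$ uniformly in the box, then coercivity takes two lines (compare
\cite[Proposition 3.2]{C}). Put $\bar f=f-\pi(f)$. We have
$\cE_x(f)\ge-\ip{f}{\cL f}\ge\gamma\|\bar f\|^2$ and
$\pi(c_x)\pi(f)^2\le2\|c_xf\|^2+2\|\bar f\|^2$. Hence
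\[
\|f\|^2=\|\bar f\|^2+\pi(f)^2\le
\Bigl(\frac1\gamma+\frac{2(1+1/\gamma)}{\pi(c_x)}\Bigr)\cE_x(f),
\]
and $\pi(c_x)\ge q$ for ergodic boundary conditions.
\end{remark}

\section{Mixing time of the East-like process}\label{sec:mix}

Let $\Lambda=[1,L]^d$, let $P_t=e^{t\cL}$, and define
\[
\Delta(t)=\max_{\eta\in\Omega_\Lambda}\|P_t(\eta,\cdot)-\pi\|_{\rm TV},
\qquad \tmix=\inf\{t>0:\ \Delta(t)\le1/4\}.
\]

\begin{theorem}\label{th:mix}
There is $C=C(q,d)>0$ such that, for every $L\ge1$ and every ergodic boundary
condition,
\[
C^{-1}L\le\tmix\le CL .
\]
Moreover $\Delta(t)\le(4d/\lambda)^{dL}e^{-\lambda t/2}$ for all $t\ge0$, with
$\lambda$ as in Lemma \ref{lem:coercive}.
\end{theorem}

\begin{proof}[Proof of the upper bound]
For $r\in(0,1]$ put $a_x=r^{\|x\|_1}\|u_x\|$ and
$V(t)=\sum_{x\in\Lambda}a_x^2$, so that $V(0)\le L^d$. Lemmas
\ref{lem:energy} and \ref{lem:coercive} and the Cauchy--Schwarz inequality
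give
\begin{equation}\label{eq:V}
\tfrac12V'\le-\lambda V+r\sum_{i=1}^d\sum_{x\in\Lambda}a_xa_{x-e_i}
\le(dr-\lambda)V .
\end{equation}
Since $\xi_t$ has law $\pi$, the total variation distance between the law of
$\eta_t$ and $\pi$ is at most
\begin{equation}\label{eq:TV}
\bbP(\eta_t\ne\xi_t)\le\sum_{x\in\Lambda}\pi(u_x)
\le r^{-dL}\sum_{x\in\Lambda}a_x\le r^{-dL}\sqrt{L^d\,V(t)} .
\end{equation}
Thus $\Delta(t)\le L^dr^{-dL}e^{(dr-\lambda)t}$. Choosing $r=\lambda/(2d)$ and
using $L\le2^L$, we obtain the stated bound on $\Delta(t)$, and with it
$\tmix\le CL$.
\end{proof}

\begin{proof}[Proof of the lower bound]
This is the standard finite speed of propagation argument, arranged so as to
cover all $L\ge1$. Fix an integer $k$ with $2^{-k}\le q$ and let $t=k\tmix$.
The norm of $P_s-\pi$ as an operator on $L^\infty$ is $2\Delta(s)$, and
$P_{ks}-\pi=(P_s-\pi)^k$. Hence $2\Delta(t)\le2^{-k}\le q$. It follows that,
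starting with no vacancies in $\Lambda$, the site $z_1=(L,\dots,L)$ is empty
at time $t$ with probability at least $q/2$.

A vacancy at a site with all coordinates at least $2$ can only be created
after a vacancy has been created at one of its lower neighbours in $\Lambda$.
So on this event there is a path $z_1,\dots,z_L$, with steps in
$\{-e_1,\dots,-e_d\}$, whose clocks ring at times $t\ge s_1>\dots>s_L\ge0$.
The expected number of such chains of rings is $d^{L-1}t^L/L!\le(3dt/L)^L$.
Therefore $3dt/L\ge(q/2)^{1/L}\ge q/2$, that is, $\tmix\ge qL/(6dk)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:energy} holds, with the same proof, for any constraint $c_x$
that depends on the spins in $x+\mathcal N$, where
$\mathcal N\subset\bbZ^d\setminus\{0\}$ is finite. The sum over the sites
$x-e_i$ becomes a sum over $x+\mathcal N$. If the model is oriented, there is
a linear function $h$ with $h\le-1$ on $\mathcal N$. The weights $r^{h(x)}$
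and Remark \ref{rem:gap} then give the linear upper bound of \cite{C} for
every oriented KCM with a uniformly positive spectral gap.
\end{remark}

\section{Local exponential ergodicity in $\bbZ^d$}\label{sec:local}

We now turn to the process on the whole lattice, started from a configuration
$\eta$.

\begin{theorem}\label{th:local}
There are $C,c>0$ with the following property. If $\eta(0)=0$, $t>0$, and $f$
depends only on the spins in $[1,ct]^d$, then
\[
|\bbE_\eta f(\eta_t)-\pi(f)|\le C\|f\|_\infty e^{-ct}.
\]
\end{theorem}

\begin{remark}
This contains the result of \cite[Section 4.2]{CFM}, where both the side of
the box and the exponent are of order $t^{1/(2d)}$. Exponential decay, for a
box of side of order $t^{1/d}$, is due to Mar\^ech\'e \cite{M}.
\end{remark}

We need two lemmas. The first lets the boundary condition vary in time.

\begin{lemma}\label{lem:varying}
Consider the process in a box with sides at most $L$. Suppose that the
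boundary condition is deterministic, changes finitely many times in $[0,t]$,
and is ergodic for a total time at least $T$. Then, for every initial
configuration and every $r\in(0,1]$, the law at time $t$ is within
$(2/r)^{dL}e^{drt-\lambda T}$ of $\pi$ in total variation.
\end{lemma}

\begin{proof}
Translate the box so that its corner is $(1,\dots,1)$. Every boundary
condition preserves $\pi$, so $\xi_s$ still has law $\pi$ for all $s$, and
\eqref{eq:TV} holds. While the boundary condition is ergodic we have
\eqref{eq:V}. At other times \eqref{eq:V} holds with $0$ in place of
$\lambda$, because $\cE_x\ge0$. As $V$ is continuous,
$V(t)\le L^de^{2(drt-\lambda T)}$.
\end{proof}

The second lemma and its proof are a variant of Mar\^ech\'e's argument in
\cite[Section 3.1]{M}. Let $\cT_t(y)$ be the total time in $[0,t]$ during
which $y$ is empty, and call $y$ \emph{persistent} if $\cT_t(y)\ge qt/4$. Let
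$H_k=\{y\le0:\ \|y\|_1=k\}$ and $W_n=H_0\cup\dots\cup H_{n-1}$.

\begin{lemma}\label{lem:persistent}
If $\eta(0)=0$, then $W_n$ contains a persistent site with probability at
least $1-(1-q/2)^n$.
\end{lemma}

\begin{proof}
Call $y$ \emph{active} if $\eta(y)=0$ or if $y$ has a legal ring in $[0,t/2]$.
Let $B_k$ be the event that $H_k$ contains an active site but no persistent
one. An active site $y$ that is not persistent must have a legal ring in
$[0,t/2]$, since otherwise it stays empty throughout that interval. At that
ring some $y-e_i$ is empty, hence active. The origin is active, so if $W_n$
has no persistent site then $B_0,\dots,B_{n-1}$ all occur.

Let $\cF_k$ be generated by the clocks and coins of $\bigcup_{j>k}H_j$ and by
the clocks of $H_k$. It determines the events $B_j$ for $j>k$, as well as the
legal rings and the active sites in $H_k$. If $y\in H_k$ is active and
$s\in[t/2,t]$, then $\eta_s(y)$ is either the initial vacancy or the value of
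a coin independent of $\cF_k$. So the fraction $Z\in[0,1]$ of $[t/2,t]$ during
which $y$ is empty has conditional mean at least $q$, and therefore
$\bbP(Z\ge q/2\mid\cF_k)\ge q/2$. When $Z\ge q/2$ the site $y$ is persistent.
Hence $\bbP(B_k\mid\cF_k)\le1-q/2$, and the claim follows by conditioning
successively on $\cF_0,\dots,\cF_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $r=\lambda q/(8d)$, choose $\varepsilon>0$ such that
$2d\varepsilon\log(2/r)\le\lambda q/16$, and put
$n=\lceil\varepsilon t\rceil$. We use the conditioning of
\cite[Section 4.2]{CFM}. Let $Y$ be the lexicographically smallest persistent
site of $W_n$, if there is one. For $y\in W_n$, the box
\[
\Lambda_y=[y_1+1,n]\times\prod_{i=2}^d[y_i,n]
\]
contains $[1,n]^d$ and has sides at most $2n$. No site of $\Lambda_y$ lies
below a site of $\partial_E\Lambda_y$, or below a site whose first coordinate
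is at most $y_1$. So the clocks and coins outside $\Lambda_y$ determine both
the event $\{Y=y\}$ and the evolution of $\partial_E\Lambda_y$.

Condition on these clocks and coins. The process in $\Lambda_y$ then has a
deterministic boundary condition, which is ergodic whenever $y$ is empty. On
$\{Y=y\}$, Lemma \ref{lem:varying} applies with $L=2n$ and $T=qt/4$. The
conditional law in $\Lambda_y$ at time $t$ is therefore within
\[
(2/r)^{2dn}e^{-\lambda qt/8}\le(2/r)^{2d}e^{-\lambda qt/16}
\]
of $\pi$. Summing over $y$ and using Lemma \ref{lem:persistent}, we find that
for every $f$ depending only on the spins in $[1,n]^d$,
\[
|\bbE_\eta f(\eta_t)-\pi(f)|\le2\|f\|_\infty
\Bigl(e^{-q\varepsilon t/2}+(2/r)^{2d}e^{-\lambda qt/16}\Bigr).
\]
The theorem follows with $c=\min\{q\varepsilon/2,\ \lambda q/16\}$.
\end{proof}

\end{document}
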